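\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem{defi}[theo]{Definition}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mbb}{\mathbb}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ph}{\varphi}

\begin{document}

\title{Free $3$-distributions: absolute equivalence, Monge's problem and Fefferman constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies Cartan's absolute equivalence of free $3$-distributions, in which horizontal curves may be transformed by invertible differential operators of any order. It shows that a transformation of positive order exists if and only if one of order one exists, given by a double fibration of a seven-dimensional manifold. The Fefferman constructions over CR and Lagrangian contact structures provide such fibrations, but a generic free $3$-distribution has none. For generic free $3$-distributions, absolute equivalence therefore reduces to equivalence under diffeomorphisms, and Monge's problem of solving by an invertible formula in arbitrary functions has no solution. An appendix proves a stronger statement for generic distributions of rank $n$ in dimension at least $3n-1$.
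\end{abstract}

\section{Introduction}

Let $H$ be a distribution of rank three on a manifold $M$ of dimension six. It is \emph{free} if the map $\mc{L}: \wedge^2 H \to TM/H$ induced by the Lie bracket is invertible. Up to diffeomorphism, such distributions are classified by a normal Cartan connection with values in $\mf{so}(4,3)$, described by Bryant \cite{Bry}. Armstrong \cite{Arm} showed that reductions of its holonomy to $SO(4,2)$ and $SO(3,3)$ come from Fefferman constructions over CR and Lagrangian contact structures.

A distribution is also an underdetermined system of ordinary differential equations, whose solutions are the horizontal curves. For such systems there is a much coarser equivalence problem. Two systems are \emph{absolutely equivalent} if their solutions correspond under mutually inverse differential operators, of any finite order. We call a system \emph{solvable} if it is absolutely equivalent to the system with no equations, and deciding this is Monge's problem. For example, the homogeneous model is the system $z' = x \times x'$ for a pair of curves in $\mbb{R}^3$, and it is solved by
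\[
x = \pm \, \frac{z' \times z''}{\sqrt{\det(z',z'',z''')}},
\]
with $z$ arbitrary. Neither the dimension of $M$ nor the freeness of $H$ survives this transformation, so there is no evident reason for the Cartan connection to have any bearing on the problem.

For distributions of rank two, Hilbert \cite{Hil} gave an unsolvable example, and Cartan \cite{Car} settled Monge's problem completely. In higher rank the problem is open, the difficulty being that no bound on the order of the operators is known. It is central in control theory, under the name of flatness \cite{FLMR}. The main obstruction valid at all orders is the ruled manifold criterion of Sluis and Rouchon (\cite{Slu}, \cite{Rou}), which Pomet \cite{Pom} extended to equivalences. But it asks for the set of allowed velocities to be ruled, and so says nothing about distributions. Martin and Rouchon \cite{MR} showed that bracket-generating distributions of rank three in dimension five are in fact flat; see \cite{AP} for the difficulties met in neighbouring cases. Dimension six is the next case in rank three, and as far as we know it has remained undecided.

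We will show that a free $3$-distribution admits an absolute equivalence of positive order if and only if it admits one of a specific kind, of order one, which we call a \emph{link} (Theorem \ref{main}). The existence of a link is an explicit overdetermined problem for one function of seven variables. Every parallel standard tractor gives a link, and the Fefferman spaces of Lagrangian contact structures are all solvable. On the other hand, a generic free $3$-distribution has no link (Theorem \ref{generic}). It is therefore not solvable. Moreover, every distribution absolutely equivalent to it maps onto it, and every absolute equivalence with another free $3$-distribution is a diffeomorphism. So in the generic case, the Cartan connection solves the absolute equivalence problem as well.

The proof begins, as do those of Hilbert, Cartan, Sluis and Rouchon, by varying the highest derivative that appears in the transformation. This attaches a plane in $H$ to each jet of a horizontal curve. Freeness forces the second fundamental form of these planes to satisfy a quadratic identity, which turns out to be incompatible with their depending on derivatives of order $p \geq 2$. The case $p=1$ is then analysed with the Cartan connection.

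The appendix treats generic distributions of rank $n$ in dimension at least $3n-1$, including generic free $n$-distributions for $n \geq 5$. There a simpler argument excludes even non-invertible formulas. For free $3$-distributions we do use invertibility, and non-invertible formulas are not excluded. In particular, we do not decide flatness for the driftless system with three inputs, where time is an additional variable. Nor do we treat free $4$-distributions.

\section{The geometry of free $3$-distributions}

Everything is smooth and local. We pass to non-empty open subsets without comment, so that ranks are constant and a given function is either identically zero or nowhere zero.

\subsection{Cartan connection}

The normal Cartan connection of a free $3$-distribution is torsion-free, and its curvature has homogeneity at least three (\cite{Bry}, \cite[Section 2.3]{Arm}). Call its components $\theta^{ij} = -\theta^{ji}$, $\omega^i$, $\ph^i_j$, $\chi_j$ and $\rho_{jk}$, in order of homogeneity from $-2$ to $2$. With a suitable basis of $\mf{so}(4,3)$, the first structure equations are
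\begin{align}
d\theta^{ij} &= \omega^i \wedge \omega^j - \ph^i_k \wedge \theta^{kj} - \ph^j_k \wedge \theta^{ik}, \label{s1}\\
d\omega^i &= -\ph^i_k \wedge \omega^k + \chi_k \wedge \theta^{ik}, \label{s2}\\
d\ph^i_j &= -\ph^i_k \wedge \ph^k_j + \omega^i \wedge \chi_j + \rho_{jk} \wedge \theta^{ik} + \Omega^i_j. \label{s3}
\end{align}
Here $\Omega^i_j$ is a combination of products of the $\omega$'s and $\theta$'s, and vanishes on $\wedge^2 H$.

We call a point of the Cartan bundle a \emph{frame}. It determines a basis $X_1,X_2,X_3$ of $H$ dual to the $\omega^i$. A frame is \emph{adapted} to a line inside a plane of $H$ if $X_1$ spans the line and $X_1,X_2$ span the plane. A choice of frame along a map into $M$ pulls back the forms above, and we keep their names. On the bundle of such flags, the $\omega$'s and $\theta$'s are completed to a coframe by $\ph^2_1$, $\ph^3_1$ and $\ph^3_2$.

Let $\Pi \subset H$ be a field of planes along a map $\pi: P \to M$. If $U$ and $W$ project into $\Pi$, the \emph{second fundamental form} is
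\[
\II(U,W) = \ph^3_1(U)\,\omega^1(W) + \ph^3_2(U)\,\omega^2(W).
\]
It is the component in $H/\Pi$ of the derivative along $U$ of a section of $\Pi$ extending $\pi_* W$.

\subsection{Geodesics} \label{geo}

On the bundle $\mbb{P}(H)$ of lines in $H$, the form $\theta^{23}$ is well defined up to scale, and this identifies $\mbb{P}(H)$ with $\mbb{P}(H^{\perp})$. By (\ref{s1}),
\begin{equation} \label{symp}
d\theta^{23} \equiv \omega^2 \wedge \omega^3 - \ph^2_1 \wedge \theta^{13} + \ph^3_1 \wedge \theta^{12} \mod \theta^{23}.
\end{equation}
So $\ker\theta^{23}$ has a characteristic line field, on which $\ph^2_1 = \ph^3_1 = 0$ and which projects to $X_1$. Its integral curves, or their projections to $M$, will be called \emph{geodesics}. They are the abnormal curves of $H$ (\cite{DZ}, \cite{IM}), and the local space of geodesics is a contact manifold.

Along a geodesic we can choose a parameter $s$ and a \emph{parallel} frame, in which $\omega^1 = ds$ and all the other forms vanish on the tangent vector. Let $J$ be a Jacobi field, that is, a variation through geodesics. By (\ref{s1}), $\theta^{23}(J)$ is constant. If it is zero, put $\sigma = (\theta^{12}(J),\theta^{13}(J))$. Then the structure equations give
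\begin{equation} \label{jacobi}
\sigma' = (\omega^2(J),\omega^3(J)), \qquad \sigma'' = (\ph^2_1(J),\ph^3_1(J)), \qquad \sigma''' = R\,\sigma,
\end{equation}
where $R^a_b$ is the coefficient of $\omega^1 \wedge \theta^{1b}$ in $\Omega^a_1$, for $a,b \in \{2,3\}$. As the form (\ref{symp}) is conserved, $R(s)$ lies in $\mf{sl}(2,\mbb{R})$.

A \emph{normal form} of the Jacobi equation is any choice of parameter, and of basis for the values of $\sigma$, in which it has no terms in $\sigma'$ and $\sigma''$. As in \cite{Wil}, the absence of $\sigma''$ fixes the basis up to a constant matrix once the parameter is chosen, and the absence of $\sigma'$ fixes the parameter up to a M\"obius transformation. So a normal form is determined by finitely many initial constants.

\subsection{Absolute equivalence}

Let $K$ be a distribution of rank $n$ on $P$. Denote by $P^{(j)}$ the space of $j$-jets of unparametrised horizontal curves. It carries a distribution of rank $n$, spanned by the tangents to lifted curves. If the differentials of $t,y_1,\ldots,y_{n-1}$ restrict to a coframe of $K$, then $P^{(j)}$ has fibre coordinates $y_\mu^{(i)} = D^i y_\mu$ for $1 \leq i \leq j$, where $D$ is the total derivative with $Dt=1$. A function has \emph{order at most $p$} if it is defined on $P^{(p)}$.

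\begin{defi}
A \emph{transformation} from $(M',H')$ to $(M,H)$ is a map $\pi$ from an open subset of some $M'^{(r)}$ to $M$, which takes the distribution of $M'^{(r)}$ into $H$ and is non-zero on it. Its \emph{order} is the least $r$ for which it factors locally through $M'^{(r)}$. It prolongs to maps $\pi_j$ from open subsets of $M'^{(r+j)}$ to $M^{(j)}$, and it is \emph{dominant} if these are all submersions. It is an \emph{absolute equivalence} if there is a transformation in the opposite direction such that both composites are the natural projections.
\end{defi}

An absolute equivalence is dominant, and comparing the dimensions of the jet spaces shows that it preserves the rank. We say that $H$ is \emph{solvable} if it is absolutely equivalent to the tangent bundle of $\mbb{R}^n$.

\begin{lemm} \label{dom}
Let $H$ have rank three, and let $\pi: P = M'^{(r)} \to M$ be dominant. Then $\pi$ cannot factor through a manifold $Z$ in such a way that the distribution of $P$ maps into a rank two distribution on $Z$, which in turn maps into $H$.
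\end{lemm}
\begin{proof}
Otherwise $\pi_j$ would factor through $Z^{(j)}$, of dimension $\dim Z + j$. But $M^{(j)}$ has dimension $\dim M + 2j$.
\end{proof}

\begin{defi}
A vector field $B$ in a distribution $K$ is \emph{reducing} if $E = K + [B,K]$ has rank one more than $K$, and $[B,E] \subset E$.
\end{defi}

If $B$ is reducing and a one-form $\eta$ vanishes on $E$, then
\begin{equation} \label{basic}
d\eta(B,W) = 0 \quad \text{for all } W \in E.
\end{equation}

\begin{lemm} \label{exists}
Suppose that $\mc{L}(T,\cdot)$ is injective on $H/T$ for an open dense set of lines $T \subset H$. Let $\pi: P = M'^{(r)} \to M$ be dominant of order $r \geq 1$, and let $K$ be the distribution of $P$. Then $K$ contains a reducing field $B$, tangent to the fibres of $P \to M'^{(r-1)}$, with $\pi_* B \neq 0$. The image $\pi_* K$ has rank at least two, and rank exactly two if $H$ is free.
\end{lemm}
\begin{proof}
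The distribution $K$ is spanned by the fields $\partial/\partial y_\mu^{(r)}$ and the truncated total derivative $X_0$. Take for $B$ one of the former with $\pi_* B \neq 0$. It commutes with $[B,X_0]$, so it is reducing. The fields $\partial/\partial y_\mu^{(r)}$ commute, so $\mc{L}$ vanishes on their images. If $H$ is free these images are proportional, and $\pi_*K$ has rank at most two.

Suppose that $\pi_* K$ is a line. Whenever $\pi_j$ is defined on $P$ and takes $K$ to a line, $\pi_{j+1}$ is defined on $P$. By dominance this cannot continue for ever, so there is a $j$ such that $(\pi_j)_*K$ is a line but $(\pi_{j+1})_*K$ is not. Then some $A \in K \cap \ker(\pi_j)_*$ rotates the line, which means that $(\pi_j)_*[A,B]$ is independent of $(\pi_j)_*B$. Since $K$ is spanned by $B$ and $K \cap \ker(\pi_j)_*$, the whole of $E$ projects into the distribution of $M^{(j)}$. So (\ref{basic}) says that the bracket map of that distribution vanishes on $(\pi_j)_*B \wedge (\pi_j)_*[A,B]$. For $j=0$ this contradicts the hypothesis, as dominance allows us to make the line generic. For $j \geq 1$ it contradicts the fact that bracketing with the total derivative is injective on vertical vectors.
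\end{proof}

\section{Links}

From now until the appendix, $H$ is a free $3$-distribution.

\subsection{Reducing fields}

Let $K$ be a distribution of rank three on $P$, and let $\pi: P \to M$ take $K$ onto a field of planes $\Pi \subset H$. Let $B \in K$ be reducing with $\pi_*B \neq 0$, and choose a frame along $\pi$ adapted to $\Pi$, with $X_1 = \pi_* B$. By (\ref{s1}), $\theta^{13}$ and $\theta^{23}$ vanish on $E$, while $\theta^{12}$ does not. So there is a function $c$ such that $\omega^3 = c\,\theta^{12}$ on $E$. Complete $B$ to a basis $A,B,X,Y$ of $E$ with
\[
\pi_*A = 0, \qquad \pi_*X = X_2, \qquad \theta^{12}(Y) = 1, \quad \omega^1(Y) = \omega^2(Y) = 0,
\]
so that $A,B,X$ span $K$. Put
\[
\nabla c = dc + c\,(\ph^3_3 - \ph^1_1 - \ph^2_2), \qquad c_1 = \nabla c(B), \qquad \kappa = \ph^2_1(B).
\]

\begin{prop} \label{ident}
We have $\ph^3_2(B) = c$, and the following identities hold on $E$:
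\begin{align}
\ph^3_1 &= 2c\,\omega^2 + c_1\theta^{12}, \label{first}\\
3c\,\ph^2_1 + 3c_1\omega^2 &= \kappa\,(\ph^3_2 + 2c\,\omega^1) + h\,\theta^{12}, \label{second}
\end{align}
where $h = \Omega^3_1(B,Y) - Bc_1 + \big(c_1(2\ph^1_1 + \ph^2_2 - \ph^3_3) + c\,\chi_1 + 2c^2\ph^2_3\big)(B)$. In particular
\begin{equation} \label{half}
2\,\II(B,W) = \II(W,B) \quad \text{for all } W \in K.
\end{equation}
\end{prop}
\begin{proof}
Restricted to $E$, equations (\ref{s1}) and (\ref{s2}) give
\begin{equation} \label{three}
\begin{aligned}
d\theta^{23} &= (c\,\omega^2 + \ph^3_1) \wedge \theta^{12}, \qquad\qquad d\theta^{13} = (c\,\omega^1 - \ph^3_2) \wedge \theta^{12},\\
d(\omega^3 - c\,\theta^{12}) &= -\ph^3_1 \wedge \omega^1 - (\ph^3_2 + c\,\omega^1) \wedge \omega^2 - \nabla c \wedge \theta^{12}.
\end{aligned}
\end{equation}
Apply (\ref{basic}). The first two forms give $\ph^3_1(B)=0$ and $\ph^3_2(B) = c$, and the third then gives (\ref{first}). Equation (\ref{half}) follows at once.

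Now $\eta = \ph^3_1 - 2c\,\omega^2 - c_1\theta^{12}$ also vanishes on $E$, so (\ref{basic}) applies to it. On $E$ we have
\begin{align*}
d\ph^3_1 &= (\ph^1_1 - \ph^3_3)\wedge\ph^3_1 - \ph^3_2 \wedge \ph^2_1 + c\,\theta^{12}\wedge\chi_1 + \Omega^3_1,\\
d\omega^2 &= -\ph^2_1\wedge\omega^1 - \ph^2_2\wedge\omega^2 - (c\,\ph^2_3 + \chi_1)\wedge\theta^{12},\\
d\theta^{12} &= \omega^1\wedge\omega^2 - (\ph^1_1+\ph^2_2)\wedge\theta^{12}.
\end{align*}
Inserting $B$ and using (\ref{first}), we find
\[
d\eta(B,\cdot) = \kappa\,\ph^3_2 + 2c\kappa\,\omega^1 - 3c\,\ph^2_1 - 3c_1\omega^2 + h\,\theta^{12}. \qedhere
\]
\end{proof}

\subsection{Equivalences of order one}

By a \emph{family of planes} we mean a seven-dimensional submanifold $L$ of the bundle of planes in $H$ that submerses to $M$. It carries the rank three distribution $K_L$ of vectors projecting into the plane at which they are based. As a plane moves along a fibre of $L$ it turns about a line, its \emph{envelope}. A line of $H$ lying in a plane of $L$, and different from its envelope, determines that plane locally; this holds for an open set of lines. Horizontal curves with such tangents lift uniquely to $L$, so the projection is an absolute equivalence from $K_L$ to $H$.

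\begin{defi}
A \emph{link} is a family of planes $L$ such that $K_L$ contains a reducing field that is not tangent to the fibres of $L \to M$.
\end{defi}

\begin{prop} \label{orderone}
A link defines an absolute equivalence of order one to $(M,H)$, from a distribution of rank three on a manifold of dimension six.
\end{prop}
\begin{proof}
Let $M'$ be the quotient of $L$ by the reducing field $B$. Then $E$ descends to a rank three distribution $H'$ on $M'$. The planes $K_L/B \subset H'$ vary along the flow of $B$, as $[B,K_L] \not\subset K_L$. So $L$ is also a family of planes in $H'$, and $K_L$ is absolutely equivalent to $H'$. The composite $M'^{(1)} \to L \to M$ has order one, because $B$ moves the point of $M$.
\end{proof}

Let $L$ be any family of planes, with an adapted frame in which $X_1$ spans the envelope. Then $\ph^3_1$ is a combination of the $\omega$'s and $\theta$'s, and $\ph^3_2$ completes these to a coframe. Let $2c$ be the coefficient of $\omega^2$ in $\ph^3_1$. Define $B \in K_L$ by $\pi_*B = X_1$ and $\ph^3_2(B) = c$, put $c_1 = \nabla c(B)$, and let $E_L$ be the common kernel of $\theta^{13}$, $\theta^{23}$ and $\omega^3 - c\,\theta^{12}$.

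\begin{prop} \label{crit}
$L$ is a link if and only if (\ref{first}) holds on $E_L$. The reducing field is then a multiple of $B$.
\end{prop}
\begin{proof}
If $L$ is a link, apply Proposition \ref{ident} with $P=L$. Evaluating (\ref{first}) on $A$ shows that the reducing field projects to the envelope, and the rest of that proposition identifies it with $B$ and $E$ with $E_L$. Conversely, the formulas (\ref{three}) hold on $E_L$. If (\ref{first}) holds too, all three forms vanish on inserting $B$, so $[B,E_L] \subset E_L$. Finally, $[B,K_L] \not\subset K_L$ by freeness, so $E_L = K_L + [B,K_L]$.
\end{proof}

\subsection{Fefferman constructions}

\begin{prop}
If the standard Tractor bundle has a non-zero parallel section, then $H$ has a link. This applies in particular when the holonomy reduces to $SO(4,2)$ or $SO(3,3)$.
\end{prop}
\begin{proof}
Split the section as $(v,\tau,V)$, with $V \in H$. By \cite[Section 2.4]{Arm}, it satisfies $\nabla_Z V + \tau Z_{-1} + \{Z_{-2},v\} = 0$ for every tangent vector $Z$. If $V$ vanished on an open set, so would $\tau$ and $v$; so we may assume $V \neq 0$. Let $L$ consist of the planes containing $V$, and take $X_1 = V$. If $Z$ is $X_1$, $X_2$ or $\{X_1,X_2\}$, the equation shows that $\nabla_Z V$ lies in the span of $X_1$ and $X_2$. Thus $c = c_1 = 0$ and $\ph^3_1$ vanishes on $E_L$, so Proposition \ref{crit} applies.
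\end{proof}

In the Lagrangian contact case one can go on to a complete solution. Take coordinates $(x^1,x^2,u,p_1,p_2,q)$ with $q \neq 0$, and any symmetric matrix of functions $f_{ij}(x,u,p)$. Put $D_i = \partial_{x^i} + p_i\partial_u + f_{ij}\partial_{p_j}$, and let $H$ be spanned by
\[
\partial_q, \qquad D_1 + q\,\partial_{p_2}, \qquad D_2 - q\,\partial_{p_1}.
\]
This is a free $3$-distribution. The planes $H/\partial_q$ are the graphs of the skew maps from the span of the $D_i$ to the span of the $\partial_{p_i}$. When the $D_i$ commute, it is the Fefferman distribution of the integrable Lagrangian contact structure formed by these two spans, and all integrable structures arise in this way. Along a horizontal curve,
\[
u' = p_i\,(x^i)', \qquad u'' = p_i\,(x^i)'' + f_{ij}\,(x^i)'(x^j)'.
\]
For a generic curve $(x^1,x^2,u)$ in $\mbb{R}^3$, these equations determine $p_1$ and $p_2$. One more derivative determines $q$, and the resulting curve is horizontal. So all these distributions are solvable.

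\section{Absolute equivalences}

\begin{theo} \label{main}
A free $3$-distribution is the target of an absolute equivalence of positive order if and only if it has a link.
\end{theo}

One direction is Proposition \ref{orderone}. For the other, let $\pi: P = M'^{(r)} \to M$ be an absolute equivalence of order $r \geq 1$. Lemma \ref{exists} provides a reducing field $B$ and a field of planes $\Pi = \pi_*K$, to which Proposition \ref{ident} applies. Using the inverse transformation, we may regard functions on $P$ and its prolongations as functions of the jets of curves in $M$. In this section, \emph{order} of a function always refers to these jets.

\subsection{The order of the planes}

\begin{prop} \label{order}
The planes $\Pi$ have order one. They form a family of planes $L$, and $P \to L$ is a submersion.
\end{prop}
\begin{proof}
Choose functions $t,y_1,y_2$ on $M$ whose differentials form a coframe of $H$, with $dt \wedge dy_2 \neq 0$ on $\Pi$, and let $D$ be the total derivative with $Dt=1$. Lift $B$ to the infinite prolongation of $P$. Let $U_0$ be the combination of $B$ and $D$ with $U_0t=0$ and $U_0y_2 = 1$, and put $w = U_0y_1$. Then $w$ is the slope of $\Pi \cap \ker dt$, so is a function on $P$. Together with the tangent to the curve, it determines $\Pi$.

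Put $U_{-1} = [U_0,D]$. There are vector fields $U_1,U_2,\ldots$ that annihilate the functions on $P$ and satisfy $[U_{j+1},D] = U_j$. Indeed, this relation determines them recursively on the fibre coordinates of the prolongations of $P$, and is consistent because $U_0$ projects into $K \cap \ker dt$. Write $e_\mu = U_0y_\mu$ and $f_\mu = U_{-1}y_\mu$. Repeated use of $U_{j+1}D = DU_{j+1} + U_j$ shows that $U_j$ annihilates functions of order less than $j$, and that for $j \geq 0$,
\begin{equation} \label{chain}
U_j\,y_\mu^{(j)} = e_\mu, \qquad U_j\,y_\mu^{(j+1)} = f_\mu + (j+1)De_\mu.
\end{equation}

The function $g = f_1 - wf_2$ is defined on $P$. To see this, note that $g$ is the value on $\pi_*U_{-1}$ of the combination $dy_1 - w\,dy_2 - \tilde w\,dt$ that annihilates $\Pi$. The vector $\pi_*U_{-1}$ lies in $\pi_*E$. Its class in $TM/H$ is the bracket of the basis of $\Pi$ dual to $(dy_2,dt)$, so it is determined modulo $\Pi$ by the point of $P$.

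Suppose that $w$ has order exactly $p \geq 2$. Then $Dw$ has order exactly $p+1$. Write $O$ for any function of order at most $p$. Let $\zeta$ be a one-form on $M^{(q)}$, for $q \geq 2$, whose coefficients are allowed to be of type $O$. Let $a_1$ and $a_2$ be the coefficients of $dy_1^{(q)}$ and $dy_2^{(q)}$. By (\ref{chain}),
\begin{equation} \label{top}
\zeta(U_q) = 0 \quad\Longrightarrow\quad a_2 = -wa_1 \quad\text{and}\quad \zeta(U_{q-1}) = a_1\,(g + q\,Dw) + O.
\end{equation}
Take $\zeta = dw$ and $q=p$. As $U_p$ and $U_{p-1}$ both annihilate $w$, and $a_1 \neq 0$, we find that
\begin{equation} \label{gO}
\varrho = g + p\,Dw \quad\text{has order at most } p.
\end{equation}

Since $g$ and $w$ are functions on $P$, we have $U_j\varrho = 0$ for $j \geq 2$, and $U_1\varrho = p\,U_0w$. By (\ref{top}), there is a function $\nu$ of type $O$ such that $\zeta = d\varrho - \nu\,dw$ involves no $dy_\mu^{(p)}$. This form annihilates $U_j$ for all $j \geq 2$. Suppose that the highest differentials it involves are the $dy_\mu^{(q)}$, with $3 \leq q < p$. Then (\ref{top}) gives $g + q\,Dw = O$, which contradicts (\ref{gO}). So $\zeta$ involves no differentials of order above two, and (\ref{top}) with $q=2$ gives
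\begin{equation} \label{affine}
p\,U_0w = \zeta(U_1) = O\cdot Dw + O.
\end{equation}

Now compute the second fundamental form, identifying $H/\Pi$ with $\mbb{R}$ by the one-form above. In the frame of $H$ dual to $(dt,dy_1,dy_2)$, the fields $U_0$ and $D$ project to $(0,w,1)$ and $(1,y_1',y_2')$. The connection coefficients contribute terms of type $O$. Using (\ref{chain}) and (\ref{gO}),
\begin{align*}
\II(U_0,U_0) &= U_0w + O, & \II(U_0,D) &= g + Dw + O = (1-p)\,Dw + O,\\
\II(D,U_0) &= Dw + O, & \II(D,D) &= y_1'' - wy_2'' + O = O.
\end{align*}
By (\ref{half}), the bilinear form $2\,\II - \II^t$ is degenerate on the span of $U_0$ and $D$, which contains $B$. Its determinant therefore vanishes:
\[
(U_0w + O)\cdot O = \big((1-2p)\,Dw + O\big)\big((1+p)\,Dw + O\big).
\]
By (\ref{affine}), this is a polynomial relation for $Dw$ with coefficients of type $O$, and with leading coefficient $(1-2p)(1+p) \neq 0$. That is impossible, since $Dw$ has order $p+1$.

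Hence $\Pi$ is a function on $M^{(1)} = \mbb{P}(H)$. It is not constant on the fibres, as it contains the tangent to the curve. But it is annihilated by $U_1$, which is a non-zero vertical vector on $\mbb{P}(H)$. So it has rank one on the fibres, and its image is a family of planes $L$. The map $P \to L$ is a submersion by dominance.
\end{proof}

\subsection{The envelope}

\begin{prop} \label{envelope}
$\pi_*B$ spans the envelope of $L$.
\end{prop}
\begin{proof}
Suppose not. Let $\mc{F}$ be the eight-dimensional manifold of planes of $L$ with a marked line other than the envelope; then $\pi_*B$ defines a map $P \to \mc{F}$. Choose an adapted frame on $\mc{F}$ in which $X_2$ spans the envelope, and rescale $B$ so that $\pi_*B = X_1$. On $\mc{F}$, the form $\ph^3_2$ is a combination of the $\omega$'s and $\theta$'s, and these are completed to a coframe by $\ph^2_1$ and $\ph^3_1$. In particular $c = \ph^3_2(B)$ is a function on $\mc{F}$. We shall contradict Lemma \ref{dom}.

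\emph{The case $c = 0$.} For $U \in K_L$, the value $\II(U,X_2)$ depends only on $\pi_*U$. It defines a linear form $\ell$ on $\Pi$, determined up to scale by the point of $L$, and $\ell(X_1) = c = 0$. By (\ref{first}), every $U$ in the image of $K$ satisfies $\II(U,X_1) = 0$. If $\ell \neq 0$, then $X_1$ spans its kernel, so this equation depends only on the point of $L$. If $\ell = 0$, the equation says that $\II(U,\cdot) = 0$, and the same is true. It is not satisfied by the vertical vectors of $L$, so it defines a distribution of rank two on $L$, containing the image of $K$. This contradicts Lemma \ref{dom}.

\emph{The case $c \neq 0$.} Let $\mc{W}$ be the smallest set of functions on $P$ that contains the functions on $\mc{F}$, and is closed under $B$ and under forming smooth functions of its elements. It contains $c$, $c_1$, $\kappa$ and $h$.

We have $\ph^3_2(A) = 0$. So (\ref{first}) and (\ref{second}) give $\ph^3_1(A) = \ph^2_1(A) = 0$, and $A$ annihilates the functions on $\mc{F}$. Consequently $[A,B]$ projects to zero in $M$. As it lies in $E$, it is a multiple of $A$. By induction, $A$ annihilates all of $\mc{W}$.

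The values of $\omega^i$, $\theta^{ij}$ and $\ph^3_2$ on $X$ and $Y$ lie in $\mc{W}$. So do those of $\ph^3_1$, by (\ref{first}), and those of $\ph^2_1$, by (\ref{second}) and $c \neq 0$. Thus $X$ and $Y$ take the functions on $\mc{F}$ into $\mc{W}$. The brackets $[B,X]$ and $[B,Y]$ lie in $E$. Their coefficients along $B$, $X$ and $Y$ are given by $\omega^1$, $\omega^2$ and $\theta^{12}$, so lie in $\mc{W}$ by (\ref{s1}) and (\ref{s2}). Now if $f$, $Xf$ and $Yf$ lie in $\mc{W}$, then so do
\[
X(Bf) = B(Xf) - [B,X]f \quad\text{and}\quad Y(Bf) = B(Yf) - [B,Y]f.
\]
So $X$ and $Y$ preserve $\mc{W}$.

Since $P$ is finite-dimensional, near a point where their differentials have maximal rank the elements of $\mc{W}$ define a quotient $Z$ of $P$, through which $\pi$ factors. The fields $B$ and $X$ descend to $Z$, and $A$ maps to zero. This again contradicts Lemma \ref{dom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
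By Proposition \ref{envelope}, we may use a frame on $L$ in which $X_1$ spans the envelope, and rescale $B$ so that $\pi_*B = X_1$. Evaluating (\ref{first}) on $X$ shows that $c$ is the function on $L$ defined before Proposition \ref{crit}. As $\ph^3_2(B) = c$, the field $B$ descends to the field of the same name on $L$, and $c_1$ descends too. On $L$, both sides of (\ref{first}) are combinations of the $\omega$'s and $\theta$'s, and $E$ and $E_L$ have the same projection to $M$. So (\ref{first}) holds on $E_L$, and $L$ is a link by Proposition \ref{crit}.
\end{proof}

\section{Generic distributions}

By \emph{generic} we mean belonging to a residual set in the $C^\infty$ topology.

\begin{theo} \label{generic}
A generic free $3$-distribution has no link over any open set.
\end{theo}

\begin{cor}
Let $H$ be a generic free $3$-distribution on $M$.
\begin{enumerate}
\item Every absolute equivalence from any $(M',H')$ to an open subset of $(M,H)$ is locally induced by a submersion $M' \to M$ taking $H'$ into $H$.
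\item If $\dim M' = 6$, this is a local diffeomorphism taking $H'$ onto $H$, and so preserves the normal Cartan connections.
\item $H$ is not solvable on any open set.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorems \ref{main} and \ref{generic} the equivalence has order zero, and it is dominant. The second statement follows as $H'$ has rank three, and the third as $\mbb{R}^3$ does not submerse to $M$.
\end{proof}

\begin{rem}
A control system $\dot x = f_0(t,x) + u_1f_1(t,x) + u_2f_2(t,x)$ on $\mbb{R}^5$ is the same thing as a rank three distribution on $\mbb{R}^6$ on which $dt \neq 0$. So a generic system of this kind is not flat, even if changes of the time variable are allowed.
\end{rem}

To prove the theorem, we show that a link imposes infinitely many conditions along a single geodesic.

\subsection{Exceptional geodesics}

Let $\gamma$ be a geodesic, with its Jacobi equation in a normal form. We say that $\gamma$ is \emph{exceptional of the first kind} if $R(s)$ stays in a fixed proper subspace of $\mf{sl}(2,\mbb{R})$.

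Next, let $F$ be a first integral of the geodesic flow on $\mbb{P}(H)$, vanishing on $\gamma$, whose differential is non-zero on the fibres. Starting from a parallel frame, rotate $X_2$ and $X_3$ orthogonally at each point of $\gamma$, so that $dF$ is a multiple of $\ph^3_1$ on vertical vectors. On the hyperplane $\theta^{23}=0$ we may then write
\[
dF = \nu\,\big(\ph^3_1 - 2c\,\omega^2 - u\,\omega^3 - (c_1 - uc)\,\theta^{12} - v\,\theta^{13}\big),
\]
which defines functions $\nu$, $c$ and $c_1$ along $\gamma$. Define $\mu$ by letting $-\nu\mu$ be the second derivative of $F$ along the line $t \mapsto X_1 + tX_2$ in the fibre. By (\ref{jacobi}), these definitions make sense in any normal form. Note that $\nu$, $c$ and $c_1$ depend only on the Jacobi equation and on $dF$ along $\gamma$. We say that $\gamma$ is \emph{exceptional of the second kind} if, for some $F$ and some normal form, $c \neq 0$ and
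\begin{equation} \label{kind2}
3c\,\mu' = \mu\,(2c' - 5c_1).
\end{equation}

\begin{prop} \label{exc}
If $H$ has a link, it has an exceptional geodesic.
\end{prop}
\begin{proof}
Apply Proposition \ref{ident} with $P = L$, so that $\ph^3_2(A) \neq 0$. There are three cases.

\emph{The case $c=0$.} Equation (\ref{second}), evaluated on $A$, gives $\kappa = 0$. It then gives $\Omega^3_1(B,Y) = h = 0$. The forms $\ph^2_1$, $\ph^3_1$ and $\ph^3_2$ all vanish on $B$. So an integral curve of $B$ projects to a geodesic, along which the adapted frame can be chosen parallel. In that frame $R^3_2 = 0$, so the geodesic is exceptional of the first kind.

\emph{The envelope is constant on the fibres of $L$.} It is then a line field on $M$. As $\ph^3_1(B) = 0$ for an open set of planes containing it, its integral curves are geodesics. Fix one, with a parallel frame. The variations through these curves with $\theta^{23}=0$ satisfy an equation $\sigma'' = N_1\sigma' + N_0\sigma$, with arbitrary initial values of $\sigma$ and $\sigma'$. Comparison with (\ref{jacobi}) gives
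\begin{equation} \label{ric}
N_0 = -N_1' - N_1^2, \qquad R = N_0' + N_1N_0.
\end{equation}
Transporting $X$ and $Y$ by the flow of $B$ gives two such variations, which remain in $E$. They have $\theta^{13} = 0$ in the adapted frame, so they are of the form $\xi(s)$ and $y(s)\xi(s)$, with $y' \neq 0$. Since both solve the equation, $\xi' = \frac12 N_1\xi + \lambda\xi$ for some function $\lambda$. Substituting this into the equation for $\xi$ shows that $\xi$ is an eigenvector of $N_0 - \frac12N_1' + \frac14N_1^2$. As the plane varies, $\xi$ covers an open set of directions, so this matrix is scalar.

By (\ref{ric}), $N_1' + \frac12N_1^2$ is therefore scalar. The trace-free part of $N_1^2$ is a multiple of that of $N_1$. Hence $N_1$ stays in the algebra spanned by the identity and one fixed matrix. So do $N_0$ and $R$, and the geodesic is exceptional of the first kind.

\emph{The envelope varies, and $c \neq 0$.} The envelope now embeds $L$ as a hypersurface of $\mbb{P}(H)$. Since $\ph^3_1$ has no $\omega^1$ component on $L$, this hypersurface is tangent to the geodesic flow, and so is the zero set of a first integral $F$. By (\ref{first}), the two definitions of $c$ and $c_1$ agree. Let $G \in K_L$ generate the geodesic flow, with $\pi_*G = X_1$, and normalise $A$ by $\ph^2_1(A) = 1$. Then $\ph^3_2(A) = \mu$. Equation (\ref{second}) gives $\kappa\mu = 3c$, and
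\[
\ph^3_2 = -2c\,\omega^1 + \mu\,\ph^2_1 + \frac{\mu c_1}{c}\,\omega^2 \quad\text{on } K_L.
\]
The forms $d\omega^3$ and $d\theta^{ij}$ vanish on the pair $(G,A)$, so we may differentiate this relation and evaluate it on that pair. Using (\ref{s2}) and (\ref{s3}), we get
\[
\nabla\mu(G) + 2\,\nabla c(A) + \frac{\mu c_1}{c} = 0, \qquad \nabla\mu = d\mu + \mu\,(\ph^1_1 - 2\ph^2_2 + \ph^3_3).
\]
On the other hand $B = G + \kappa A$, so $c_1 = \nabla c(G) + \kappa\nabla c(A)$. Eliminating $\nabla c(A)$,
\[
3c\,\nabla\mu(G) = \mu\,\big(2\,\nabla c(G) - 5c_1\big).
\]
Along one geodesic, choose the frame to be an orthogonal rotation of a parallel frame. The forms $\ph^1_1$, $\ph^2_2$ and $\ph^3_3$ then vanish on $G$, and we obtain (\ref{kind2}).
\end{proof}

\subsection{Perturbations}

We use Thom's transversality theorem \cite{GG} in the following form. Suppose we have $l$ equations on a finite jet of $H$ at a point, together with a parameter in a manifold $\Lambda$. Suppose that their differentials in the directions of the jet are independent at every solution, and that $l > \dim M + \dim\Lambda$. Then for generic $H$ there is no solution, for any point and any parameter.

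\begin{proof}[Proof of Theorem \ref{generic}]
By Proposition \ref{exc}, it is enough to show that a generic $H$ has no exceptional geodesic. The parameters are the initial direction of $\gamma$ and the initial constants of a normal form. For the first kind, we add a non-zero linear form $\ell$ on $\mf{sl}(2,\mbb{R})$. For the second, we add the $2$-jet of $F$ on a transversal at the initial point. The equations are Taylor coefficients at $s=0$ of $\ell(R(s))$, respectively of the difference of the two sides of (\ref{kind2}). Each depends on a finite jet of $H$, and we must find arbitrarily many independent ones.

Extend $s$ to a function on $M$. Choose forms $\vartheta^{12},\vartheta^{13},\vartheta^{23}$ spanning $H^\perp$ that agree along $\gamma$ with those of the normal form. Choose functions $u_2,u_3$ vanishing on $\gamma$, with $du_a = \vartheta^{1a}$ there. For a function $k$ vanishing to second order on $\gamma$, define $H_\tau$ by replacing $\vartheta^{23}$ with $\vartheta^{23} + \tau k\,ds$. Identify the spaces $\mbb{P}(H_\tau^\perp)$ by means of the coefficients $p_1,p_2$ in
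\[
\vartheta^{23} + p_1\vartheta^{12} + p_2\vartheta^{13} + \tau k\,ds.
\]
The hypersurfaces on which $s$ is constant are contact manifolds, independently of $\tau$. If we parametrise geodesics by $s$, their flow is changed by $\tau$ times the contact vector field with Hamiltonian $k$, up to sign. In particular $\gamma$ is still a geodesic. To lowest order along $\gamma$, this field is the symplectic gradient of $k$ for the form (\ref{symp}). The gradients of $u_2$ and $u_3$ are, up to sign, the vectors dual to $\ph^3_1$ and $\ph^2_1$.

\emph{First kind.} Take $k = s^jQ(u_2,u_3)$, with $Q$ a quadratic form. By (\ref{jacobi}), the linearised flow changes only in the equation for $\sigma''$. So the Jacobi equation remains in normal form, with $R$ replaced by $R + \tau s^jR_Q$. Here $Q \mapsto R_Q$ is an isomorphism onto $\mf{sl}(2,\mbb{R})$. For suitable $Q$, this changes the coefficient of $s^j$ in $\ell(R)$, and no earlier coefficient. Thus the equations are independent.

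\emph{Second kind.} After a constant rotation, we may assume that $dF$ is a multiple of $\ph^3_1$ on vertical vectors at $s=0$. Take $k = s^ju_2^3$. The linearised flow is unchanged, and hence so are the normal form, $dF$ along $\gamma$, and $\nu$, $c$ and $c_1$. Let $F_\tau$ be the first integral that agrees with $F$ at $s=0$. Its $\tau$-derivative $\dot F$ vanishes to second order along $\gamma$. Up to sign, it is the integral along the flow of the derivative of $F$ along the contact field of $k$. So the Hessian of $\dot F$ at the point $s$, evaluated on a Jacobi field with $\theta^{23}=0$ and first component $\sigma_2$, is
\[
\int_0^s t^j\,b(t)\,\sigma_2(t)^2\,dt.
\]
Here $b$ is a non-zero constant times the derivative of $F$ along the gradient of $u_2$, so $b(0) \neq 0$. To compute the change in $\mu(s)$, we use the Jacobi field that is vertical at $s$ in the direction $X_2$. It has $\sigma(s) = \sigma'(s) = 0$, so $\sigma_2(t) = \frac12(t-s)^2(1+O(s))$ for $t$ between $0$ and $s$. Hence
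\[
\dot\mu(s) = C s^{j+5} + O(s^{j+6}), \qquad C \neq 0.
\]
Since $c \neq 0$, this changes the coefficient of $s^{j+4}$ in (\ref{kind2}), and no earlier coefficient. So the equations of order four and higher are independent.
\end{proof}

\vspace{5mm}
\begin{center}
{\Large\bf APPENDIX}
\end{center}
\vspace{-5mm}
\appendix
\section{Higher dimensional distributions}

When the codimension is large, the first step of the argument already gives an overdetermined problem, and invertibility is not needed.

\begin{theo}
Let $H$ be a generic distribution of rank $n \geq 2$ on a manifold of dimension $m \geq 3n-1$. Then every dominant transformation to $(M,H)$, from a distribution of any rank, has order zero. In particular, the generic horizontal curve of $H$ is not given by any formula in finitely many arbitrary functions and their derivatives, and the associated driftless control system is not flat. This applies to generic free $n$-distributions for all $n \geq 5$.
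\end{theo}
\begin{proof}
Since $m-n \geq n-1$, a generic $H$ satisfies the hypothesis of Lemma \ref{exists}. Suppose that $\pi$ has positive order, and take $B$ and $X_0$ as in the proof of that lemma. Put $e = \pi_*B$ and $h = \pi_*X_0$. Let $T$ be the tangent to the image curve. By dominance it is a generic line, and since $\pi_*K$ has rank at least two we may assume it independent of $e$. The images of vertical vectors have zero bracket with $e$, so $\mc{L}(e,h)$ is a non-zero multiple of $\mc{L}(e,T) \neq 0$.

The fields $B$ and $[B,X_0]$ commute. Their integral surfaces give an immersion $\phi(s_1,s_2)$ into $M$, with a field $h \in H$ along it and transverse to it, such that
\begin{equation} \label{surf}
\theta(\partial_1\phi) = 0, \qquad \theta(\partial_2\phi) = -d\theta(\partial_1\phi,h).
\end{equation}
Here $\theta$ is an $\mbb{R}^{m-n}$-valued form defining $H$. The form of these equations is unchanged if we reparametrise the curves on which $s_2$ is constant, or add multiples of $\partial_1\phi$ to $h$. So we may take $s_1$ to be one of the components of $\phi$, and one component of $h$ to be zero. This leaves $m+n-2$ unknown functions of two variables, subject to $2(m-n)$ equations.

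The Taylor coefficients of these equations are independent as functions of the jet of $H$. Indeed, the values of $\theta(\partial_1\phi)$ along the surface can be changed at will. And by adding to $\theta$ a form that vanishes at the points of the surface, we can change $d\theta(\partial_1\phi,h)$ at will and leave everything else fixed. Up to order $l$ there are $(m-n)(l+1)(l+2)$ equations, and they involve at most $\frac12(m+n-2)(l+2)(l+3)$ Taylor coefficients of the unknowns. As $2(m-n) > m+n-2$, the first number exceeds the second by more than $m$ for large $l$. By transversality, (\ref{surf}) has no solution for generic $H$.

Finally, a formula in arbitrary functions is a dominant transformation from the tangent bundle of some $\mbb{R}^k$. It cannot have order zero, since a submersion does not take the whole tangent bundle into $H$.
\end{proof}

For $n=2$ the bound is sharp, since the generic distributions of rank two in dimension four are the Engel distributions, which are solvable.

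\end{document}
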